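\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb,xspace,tcolorbox,complexity}

\title{Interdiction in Valued Constraint Satisfaction Problems}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\newcommand{\gi}{$\Gamma$-\textsc{Interdiction}\xspace}
\newcommand{\gmi}{$\Gamma$-\textsc{Minimum Interdiction}\xspace}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\argmin}{argmin}

\begin{document}
\maketitle

\begin{abstract}
In an interdiction problem, an attacker forces at most $t$ variables of a minimization problem to zero, and wins if no solution of cost at most $k$ survives. For \NP-hard base problems, Gr\"une and Wulf showed that interdiction is typically $\Sigma_2^p$-complete. Polynomial-time base problems have been treated one at a time, most recently bipartite vertex cover.

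We classify interdiction for every tractable valued constraint satisfaction problem with a finite language on a finite domain. Exactly three cases occur. In the first, interdiction is solved for all $k$ by weighted matching. In the second, it is \NP-complete, but in \XP\ when parameterized by the difference $\ell$ between $k$ and the optimum. In the third, it is \NP-complete already for $\ell=0$. In particular, unless $\P=\NP$, a smallest set hitting all optimal solutions can be found in polynomial time if and only if all minimal such sets have bounded size. We also show that the third case never occurs when the base problem can charge a unit price for each element it uses.
\end{abstract}

\section{Introduction}

In an interdiction problem, we are given an instance of a minimization problem, a set $B$ of its variables, and two integers $t$ and $k$. The task is to choose at most $t$ variables of $B$ so that every solution of cost at most $k$ is nonzero on one of them. A nonzero value means that a resource is in use, and choosing a variable destroys that resource. The least sufficient $t$ thus measures how many losses it takes to push the operator of a system over the budget $k$.

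Gr\"une and Wulf~\cite{GW25,GW26} proved that interdiction is $\Sigma_2^p$-complete for a large class of \NP-complete base problems. Their theory does not apply to base problems in \P. Ito, Kakimura, Kamiyama, Kobayashi, and Okamoto~\cite{Ito} settled one such problem, vertex cover in bipartite graphs. They showed that its interdiction version is \NP-complete. They also showed that minimal solutions have at most $2(\ell+1)$ vertices, where $\ell$ is the excess of $k$ over the optimum, which gives a polynomial-time algorithm for each fixed $\ell$. The general question remains: \emph{which polynomial-time problems can be interdicted in polynomial time, and why?}

We answer this question for valued constraint satisfaction problems. Here the objective is a sum of functions taken from a fixed finite set $\Gamma$, called a language, and the variables range over a finite set $D$ containing $0$. The framework includes bipartite vertex cover, minimum $s$--$t$ cut, $2$-SAT, Horn-SAT, linear equations over finite fields, and sums of submodular or $k$-submodular functions. We require $\Gamma$ to contain the constraint $x=0$, so that an interdicted instance is again an instance.

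The answer depends on two properties, defined precisely in \Cref{sec:prelim}. We write $h(\Gamma)$ for the supremum, over all instances, of the sizes of the minimal sets that hit all optimal solutions. We call $\Gamma$ \emph{narrow} if the increase in cost caused by an attack is always the weight of a union of down-sets in a poset, where each attacked variable contributes a small down-set consisting of two chains.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a tractable language, let $n$ be the number of variables, and let $\ell$ be $k$ minus the optimal value.
\begin{enumerate}
\item[\textup{(a)}] If $h(\Gamma)<\infty$ and $\Gamma$ is narrow, then \gi is in \P.
\item[\textup{(b)}] If $h(\Gamma)<\infty$ and $\Gamma$ is not narrow, then \gi is \NP-complete, and it can be solved in time $n^{h(\Gamma)(\ell+1)}$ times a polynomial.
\item[\textup{(c)}] If $h(\Gamma)=\infty$, then \gi is \NP-complete for each fixed $\ell\ge0$, and the minimum solution size is \NP-hard to approximate within any constant factor.
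\end{enumerate}
\end{theorem}

Thus the bound on minimal solutions found in~\cite{Ito} is an instance of the only way in which hitting all optimal solutions can be easy. We characterize the condition $h(\Gamma)<\infty$ by the existence of a single operation on $D$ (\Cref{cor:absorb}). We also show that it holds automatically for problems that ask for a cheapest set of elements: if a tractable language contains a unit price for being nonzero, then $h(\Gamma)\le2(|D|-1)$ (\Cref{thm:price}).

All three cases occur. Case (c) contains linear equations over $\mathbb F_2$ and dual Horn formulas. Case (b) contains bipartite vertex cover (see \Cref{sec:XP}). For case (a), let $D=\{0,1\}^2$ with zero element $(0,0)$. Allow constraints that equate a coordinate of one variable with a coordinate of another, and a unit cost for a coordinate being $0$. Interdiction then asks for $t$ edges of a vertex-weighted graph that cover the largest weight.

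\paragraph*{Related Results}
Smith and Song~\cite{SS} survey interdiction. Hitting or blocking the optimal vertex covers and independent sets of a bipartite graph was studied before~\cite{Ito} by Bazgan, Toubaline, and Tuza~\cite{BTT} and by Bentz et al.~\cite{Bentz}. The tractable languages are known from the dichotomy theorem for valued constraint satisfaction~\cite{Bulatov,KKR,KO,Zhuk}. Cooper and Marques-Silva~\cite{CM} derived dichotomies from that theory for a related problem, in which a threshold decision is explained by fixing variables to prescribed values. We are not aware of an earlier classification of interdiction over all finite languages. \Cref{thm:main} does not cover base problems with global constraints, such as spanning trees, and it does not decide which problems in case (b) are fixed-parameter tractable.

Our hardness proof uses the theorem of Barto and Bul\'in~\cite{BB} on absorption and the linear programming theorem of Kolmogorov, Krokhin, and Rol\'inek~\cite{KKR}. The ternary relations in \Cref{sec:switch} are modeled on the description of J\'onsson absorption by Barto and Kazda~\cite{BK}. The two outcomes there parallel the non-modular and affine cases of Bova, Chen, and Valeriote~\cite{BCV}. \Cref{thm:price} is in the spirit of the near-unanimity operations that Dalmau, Krokhin, and Manokaran~\cite{DKM} obtain from fractional operations.

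\section{Preliminaries}\label{sec:prelim}

Fix a finite set $D$ of \emph{labels} with $0\in D$, and let $\mathbb Z_+$ be the set of non-negative integers. A \emph{cost function} is a map $\varphi\colon D^r\to\mathbb Z_+\cup\{\infty\}$, and $\dom\varphi$ is the set on which it is finite. A relation is identified with the function that is $0$ on it and $\infty$ elsewhere. We also write $0$ for an all-zero tuple. A \emph{language} is a finite set $\Gamma$ of cost functions that contains the unary relation $\{0\}$.

An \emph{instance} $I$ consists of a finite set $V$ of variables and a sum of \emph{constraints} $\lambda\varphi(v_1,\dots,v_r)$, where $\varphi\in\Gamma$, $v_i\in V$, and the weight $\lambda\in\mathbb Z_+$ is written in unary. We put $0\cdot\infty=\infty$. The cost of an assignment $\sigma\colon V\to D$ is denoted by $I(\sigma)$, and $\sigma$ is \emph{feasible} if its cost is finite. The minimum cost is $\opt(I)$. If it is finite, then $I$ is \emph{feasible} and $\Opt(I)$ denotes the set of assignments attaining it.

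A set $X\subseteq V$ \emph{hits} a set of assignments if each of them is nonzero somewhere on $X$. Let $I_X$ be $I$ with the added constraints $x=0$ for $x\in X$, and put $g(X)=\opt(I_X)$. The function $g$ is monotone, and $X$ hits all assignments of cost at most $k$ exactly when $g(X)>k$.

\begin{tcolorbox}[colback=white,sharp corners]
\begin{description}
\item[Problem:] \gi
\item[Input:] An instance $I$ on variables $V$, a set $B\subseteq V$, and $t,k\in\mathbb Z_+$
\item[Question:] Is there $X\subseteq B$ with $|X|\le t$ and $g(X)>k$?
\end{description}
\end{tcolorbox}

Put $\ell=k-\opt(I)$. If $\ell<0$, then $X=\emptyset$ is a solution, so we assume $\ell\ge0$. The case $\ell=0$ is called \gmi.

Let $h(\Gamma)$ be the supremum of $|X|$ over all feasible instances $I$ and all inclusion-minimal sets $X$ that hit $\Opt(I)$, with $\sup\emptyset=0$. The language $\Gamma$ is \emph{narrow} if the following holds for all $I$ and $B$ with $g(B)<\infty$. There are a finite poset $P$, positive weights $w$ on $P$, and down-sets $N_v\subseteq P$ for $v\in B$ such that
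\begin{equation}\label{eq:cover}
g(X)=g(\emptyset)+w\Bigl(\bigcup_{v\in X}N_v\Bigr)\qquad\text{for all }X\subseteq B,
\end{equation}
and each $N_v$ has fewer than $|D|$ elements and is a union of two chains.

\subparagraph*{Operations.}
An operation $f\colon D^m\to D$ acts on tuples and assignments coordinatewise. It is \emph{cyclic} if $m\ge2$ and it is invariant under cyclic shifts of its arguments. It is \emph{absorbing} if its value is $0$ whenever at most one argument is nonzero. It is \emph{admissible} if $\Opt(I)$ is closed under $f$ for every feasible instance $I$. Admissible operations are closed under composition and satisfy $f(0,\dots,0)=0$.

We call $\Gamma$ \emph{tractable} if there is a probability distribution $\omega$ on cyclic operations of some arity $m$ such that
\begin{equation}\label{eq:fpol}
\mathbb E_{f\sim\omega}\,\varphi(f(a_1,\dots,a_m))\le\frac1m\sum_{i=1}^m\varphi(a_i)
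\qquad(\varphi\in\Gamma,\ a_1,\dots,a_m\in\dom\varphi).
\end{equation}
Summing \eqref{eq:fpol} over the constraints of an instance shows that every operation in the support of $\omega$ is admissible. By the dichotomy theorem~\cite{Bulatov,KKR,KO,Zhuk}, $\opt(I)$ can be computed in polynomial time if $\Gamma$ is tractable, and computing it is \NP-hard otherwise; see~\cite{BSL} for this formulation. In the latter case interdiction is hard already for $t=0$. \emph{From now on, $\Gamma$ is tractable.}

\subparagraph*{Expressible functions.}
A function $\varphi$ is \emph{expressible} if there are an instance $J$ and variables $v_1,\dots,v_r$ of $J$, not necessarily distinct, with
\[
\varphi(a_1,\dots,a_r)=\min\{J(\sigma)\mid\sigma(v_i)=a_i\text{ for all }i\}.
\]
Expressible functions are closed under addition, minimization over arguments, and multiplication by elements of $\mathbb Z_+$. In particular, $\dom\varphi=0\cdot\varphi$ is expressible if $\varphi$ is. Admissible operations preserve $\dom\varphi$ and $\argmin\varphi$.

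In a reduction we may use any fixed finite set of expressible functions as constraints, since each occurrence can be replaced by a fresh copy of $J$ with scaled weights. Repetitions among the $v_i$ may force us to merge variables. A merged variable is put in $B$ if one of its parts was in $B$. This is harmless, because the parts agree in every feasible assignment.

\section{NP-Completeness of \gmi}\label{sec:hard}

\begin{proposition}\label{prop:np}
\gi belongs to \NP.
\end{proposition}
\begin{proof}
Given $X$, we can compute $g(X)=\opt(I_X)$ in polynomial time.
\end{proof}

The rest of this section proves the following theorem.

\begin{theorem}\label{thm:hard}
Suppose that no admissible operation is absorbing. Then $h(\Gamma)=\infty$. Moreover, for each fixed $\ell\ge0$, \gi is \NP-complete, and the minimum solution size is \NP-hard to approximate within any constant factor.
\end{theorem}

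In \Cref{sec:rel}, we pass from costs to a finite algebra. In \Cref{sec:switch}, we find one of two gadgets in this algebra. In \Cref{sec:red}, we give a reduction for each gadget.

\subsection{Algebraic Formulation}\label{sec:rel}

Let $I$ be a feasible instance, and consider the following linear program. For each variable $v$, choose a probability distribution on the labels that $v$ takes in feasible assignments. For each constraint $\lambda\varphi(v_1,\dots,v_r)$, choose a distribution on $\dom\varphi$ whose $i$th marginal is the distribution of $v_i$. Minimize the sum of the expected costs of the constraints.

\begin{theorem}[Kolmogorov, Krokhin, and Rol\'inek~\cite{KKR}]\label{thm:KKR}
For a tractable language, the value of this program is $\opt(I)$.
\end{theorem}

It follows that optimality is a local property.

\begin{lemma}\label{lem:local}
Suppose that, on the variables of each constraint of $I$, an assignment $\sigma$ agrees with some member of $\Opt(I)$. Then $\sigma\in\Opt(I)$.
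\end{lemma}
\begin{proof}
The assignment $\sigma$ is feasible, so it gives an integral solution $\xi_\sigma$ of the program. Let $\xi$ be the average of the solutions given by the members of $\Opt(I)$. Every coordinate that is positive in $\xi_\sigma$ is positive in $\xi$; note that an unconstrained variable takes all labels in $\Opt(I)$. Hence $(1+\varepsilon)\xi-\varepsilon\xi_\sigma$ is a solution for small $\varepsilon>0$. Its value is $\opt(I)-\varepsilon(I(\sigma)-\opt(I))$, so \Cref{thm:KKR} gives $I(\sigma)=\opt(I)$.
\end{proof}

Let $r$ be the largest arity in $\Gamma$. Let $\Delta$ consist of the projections of the sets $\Opt(I)$ to tuples of at most $r$ variables, with repetitions allowed. This is a finite set of relations, and it contains $\{0\}$. By \Cref{lem:local}, an operation is admissible if and only if it preserves $\Delta$.

Choose a unary admissible operation $\kappa$ with smallest image $A$. Replacing $\kappa$ by a power, we may assume that it is the identity on $A$. Note that $0\in A$. Let $\Delta_A$ consist of the restrictions to $A$ of the relations in $\Delta$. By the choice of $\kappa$, every map $A\to A$ that preserves $\Delta_A$ is a permutation. Its inverse is one of its powers, and so it also preserves $\Delta_A$.

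We regard $A$ as the algebra whose operations are all those that preserve $\Delta_A$ and all singletons. It is \emph{finitely related}, that is, its operations are exactly those preserving a finite set of relations. It is also \emph{idempotent}, that is, $f(a,\dots,a)=a$ for all $f$ and $a$. Let $\mathcal V$ be the class of homomorphic images of subalgebras of finite powers of $A$. A \emph{system} has variables that range over members of $\mathcal V$, and constraints that are subalgebras of the corresponding products.

\begin{lemma}\label{lem:transfer}
\begin{enumerate}
\item[\textup{(i)}] The algebra $A$ has a cyclic operation. If it has an absorbing operation, then some admissible operation is absorbing.
\item[\textup{(ii)}] Fix finitely many algebras and relations for use in systems. Given a satisfiable system and a set $B$ of its variables ranging over $A$, we can construct in polynomial time a feasible instance $I$ and a set $B'$ of its variables with the following property. The smallest subset of $B$ hitting all solutions and the smallest subset of $B'$ hitting $\Opt(I)$ have the same size.
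\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take a cyclic admissible operation $s$. The map $\pi(a)=\kappa(s(a,\dots,a))$ permutes $A$, and $\pi^{-1}\circ\kappa\circ s$ is a cyclic operation of $A$. If $f$ is an absorbing operation of $A$, then $f(\kappa(x_1),\dots,\kappa(x_m))$ is absorbing and admissible.

(ii) We follow the standard reductions of~\cite{BJK} and check that they preserve hitting sets. If a variable ranges over an image of a subalgebra of $A^q$, replace it by $q$ variables over $A$, and pull the constraints back. Every subalgebra of a power of $A$ can be defined from $\Delta_A$, singletons, and equality by conjunction and existential quantification~\cite{Geiger}. Substitute these definitions.

Next, replace each relation of $\Delta_A$ by a relation of $\Delta$ from which it arose, and let the variables range over $D$. Add a variable $y_a$ for each $a\in A$. Add the constraint $R(y_{a_1},\dots,y_{a_j})$ for each $R\in\Delta$ and each $(a_1,\dots,a_j)\in R\cap A^j$. Replace each singleton constraint $x=a$ by $x=y_a$.

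An old solution extends to a new one by $y_a=a$. Conversely, let $\sigma$ be a new solution. The map $\pi(a)=\kappa(\sigma(y_a))$ preserves $\Delta_A$, so it is a permutation fixing $0$. Then $\pi^{-1}\circ\kappa\circ\sigma$ gives an old solution that vanishes wherever $\sigma$ does. Hence the hitting subsets of $B$ have not changed.

Finally, replace each constraint from $\Delta$ by a fresh copy of an instance defining it, and merge variables that are required to be equal. Let $I$ be the sum of the copies, and let $B'$ be the image of $B$. Since the system is satisfiable, an assignment is optimal for $I$ exactly when it is optimal for every copy. Thus $\Opt(I)$ projects onto the set of solutions.
\end{proof}

\subsection{Switches and Groups}\label{sec:switch}

We use the following combination of \cite[Theorem~1.1]{BB} and \cite[Theorem~2.2]{KKMM}.

\begin{theorem}[Barto and Bul\'in; Kazda, Kozik, McKenzie, and Moore]\label{thm:BB}
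Let $A$ be a finite, finitely related, idempotent algebra, and let $0\in A$. Suppose that $A$ has ternary operations $j_1,\dots,j_{2q+1}$ such that $j_i(0,a,0)=0$ for all $i$ and $a$, and
\begin{align*}
j_1(x,x,y)&=x, & j_{2i-1}(x,y,y)&=j_{2i}(x,y,y)\quad(1\le i\le q),\\
j_{2q+1}(x,y,y)&=y, & j_{2i}(x,x,y)&=j_{2i+1}(x,x,y)\quad(1\le i\le q).
\end{align*}
Then $A$ has an absorbing operation.
\end{theorem}

We write $\Sg(U)$ for the subalgebra generated by $U$. By idempotence, fixing a coordinate of a subalgebra of a product gives a subalgebra, and $\Sg(U\times U')=\Sg(U)\times\Sg(U')$.

For a subalgebra $R$ of $A\times C\times C$ with $C\in\mathcal V$, put $R_z=\{(x,y)\mid(z,x,y)\in R\}$. We call $R$ a \emph{link} if $R_0$ is the equality relation on $C$. An element $d\in A$ is \emph{active} if $(a,c)\in R_d$ for some link $R$ and some $a\ne c$. A link $R$ is a \emph{switch} if
\[
(a,a),\ (a,c),\ (c,c)\in R_d\qquad\text{for some $d$ and some $a\ne c$.}
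\]

\begin{lemma}\label{lem:active}
If $A$ has no absorbing operation, then it has an active element.
\end{lemma}
\begin{proof}
Let $C_0\subseteq A^{A\times A}$ be the algebra of binary operations of $A$, and let $\mathsf x,\mathsf y\in C_0$ be the two projections. The triples
\[
\bigl(j(0,\cdot,0),\ j(\mathsf x,\mathsf x,\mathsf y),\ j(\mathsf x,\mathsf y,\mathsf y)\bigr),
\]
where $j$ ranges over the ternary operations, form a subalgebra $Q$ of $A^A\times C_0\times C_0$. Put $E=\{(p,p')\mid(0,p,p')\in Q\}$. The operations $j$ that ignore their middle argument show that $E$ is reflexive. Hence the connected components of $E$, with directions ignored, are the classes of a congruence. If $\mathsf x$ and $\mathsf y$ were in one component, then by reflexivity they would be joined by a walk that alternates between forward and backward steps, starting and ending with a forward step. This walk would give the operations in \Cref{thm:BB}, a contradiction.

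Let $C$ be the quotient of $C_0$ by this congruence, and let $\bar Q$ be the image of $Q$ in $A^A\times C\times C$. Name the coordinates of $A^A$ as $z_1,\dots,z_{|A|}$. Let $E_i\subseteq C^2$ consist of the pairs that extend to a tuple of $\bar Q$ with $z_1=\dots=z_i=0$. Then $E_{|A|}$ is equality. The relation $E_0$ is not, since it relates the classes of $\mathsf x$ and $\mathsf y$. Take the least $i$ for which $E_i$ is equality. Fix $z_1=\dots=z_{i-1}=0$ in $\bar Q$, and project to $z_i$ and the last two coordinates. The result is a link $R$ with $\bigcup_zR_z=E_{i-1}$, so some element is active.
\end{proof}

\begin{lemma}\label{lem:structure}
Suppose that there is an active element but no switch. Then there are a subalgebra $A'\ni0$ of $A$ and a surjective homomorphism $\rho\colon A'\to G$ with the following properties. The set $G$ carries a nontrivial abelian group structure with neutral element $\rho(0)$, and the graph of the group operation is a subalgebra of $G^3$.
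\end{lemma}
\begin{proof}
Choose an active element $d$ for which $A'=\Sg(0,d)$ is smallest. Take a link $R$ with $(a,c)\in R_d$ and $a\ne c$. By restricting $R$, we may assume that $C=\Sg(a,c)$ and $R\subseteq A'\times C\times C$.

\begin{claim}\label{clm:f}
There is an operation $f$ with $f(0,d,d)=0$ and $f(0,0,d)=d$.
\end{claim}
\begin{proof}[Proof of \Cref{clm:f}]
Let $S=\Sg((0,0),(d,0),(d,d))$. The claim says that $(0,d)\in S$. Suppose not. Then $S_0=\{u\mid(0,u)\in S\}$ is a proper subalgebra of $A'$ containing $0$. By the choice of $d$, no element of $S_0$ is active. Hence
\[
R'=\{(z,x,y)\mid(z,u)\in S\text{ and }(u,x,y)\in R\text{ for some }u\}
\]
is a link. Since $R'_d\supseteq R_0\cup R_d$, it is a switch, a contradiction.
\end{proof}

\begin{claim}\label{clm:perm}
For every $z\in A'$, the relation $R_z$ is the graph of a permutation $\rho_z$ of $C$.
\end{claim}
\begin{proof}[Proof of \Cref{clm:perm}]
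Applying $f$ to $(0,c,c)$, $(d,a,c)$, $(d,a,c)$ gives $(0,f(c,a,a),c)\in R$, so $f(c,a,a)=c$. Applying $f$ to $(0,c,c)$, $(0,a,a)$, $(d,a,c)$ then gives a tuple of $R$ that begins with $(d,c)$. The projection of $R$ to its first two coordinates therefore contains $\{0,d\}\times\{a,c\}$, and so it equals $A'\times C$. Thus every element of $C$ has a successor in $R_z$.

The relation $\{(z,x,x')\mid x\text{ and }x'\text{ have a common successor in }R_z\}$ is a link. It would be a switch if two distinct elements had a common successor. So the successor sets are nonempty and pairwise disjoint, and the claim follows because $C$ is finite.
\end{proof}

Since $R$ is a subalgebra, every operation $f$ satisfies
\[
\rho_{f(z_1,\dots,z_m)}(f(x_1,\dots,x_m))=f(\rho_{z_1}(x_1),\dots,\rho_{z_m}(x_m)).
\]
Taking all $x_i$ equal shows that $\rho\colon z\mapsto\rho_z$ is a homomorphism from $A'$ to $C^C$. Its image $G$ contains $\rho_0=\mathrm{id}$ and $\rho_d\ne\mathrm{id}$. Taking $x_i=\pi_i'(x)$ shows that, for $\pi_i,\pi_i'\in G$,
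\begin{equation}\label{eq:interchange}
f(\pi_1,\dots,\pi_m)\circ f(\pi_1',\dots,\pi_m')=f(\pi_1\circ\pi_1',\dots,\pi_m\circ\pi_m'),
\end{equation}
where $f$ is evaluated in $C^C$.

We finish with an Eckmann--Hilton argument. Let $s$ be a cyclic operation of arity $m$, and put $\phi(\pi)=s(\pi,\mathrm{id},\dots,\mathrm{id})\in G$ for $\pi\in G$. By cyclicity, the position of $\pi$ does not matter. So \eqref{eq:interchange} gives
\[
\phi(\pi)\circ\phi(\pi')=s(\pi,\pi',\mathrm{id},\dots,\mathrm{id})=\phi(\pi')\circ\phi(\pi)
\quad\text{and}\quad
\phi(\pi)^m=s(\pi,\dots,\pi)=\pi.
\]
By the second identity, $\phi$ is injective, and hence a bijection of $G$. By the first, $G$ is closed under composition and commutative. It is therefore an abelian group. By \eqref{eq:interchange}, the graph of composition is a subalgebra of $G^3$.
\end{proof}

\subsection{The Reductions}\label{sec:red}

\begin{proof}[Proof of \Cref{thm:hard}]
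By \Cref{lem:transfer}(i) and \Cref{lem:active}, there is an active element.

First, suppose that there is a switch $R$, with $a,c,d$ as in its definition. We reduce from \textsc{Hitting Set}. Given nonempty sets $S_1,\dots,S_q\subseteq U$ with $q\ge1$, take variables $z_u$ over $A$ for $u\in U$, and variables $x_0,\dots,x_q$ over $C$. The constraints are
\[
x_0=a,\qquad x_q=c,\qquad R(z_u,x_{j-1},x_j)\quad(1\le j\le q,\ u\in S_j).
\]
Let $B=\{z_u\mid u\in U\}$, which we identify with $U$. If $X\subseteq U$ meets every $S_j$, then a solution vanishing on $X$ would satisfy $a=x_0=\dots=x_q=c$, which is impossible. If $X$ misses $S_j$, set $z_u=0$ on $X$ and $z_u=d$ elsewhere, and set $x_i=a$ for $i<j$ and $x_i=c$ for $i\ge j$. This is a solution. Thus $X$ hits all solutions if and only if it meets every $S_j$.

Second, suppose that there is no switch. Take $\rho$ and $G$ from \Cref{lem:structure}, and write $G$ additively. Choose $\beta\in G$ of prime order $p$. We reduce from the following form of \textsc{Nearest Codeword}: given a matrix $M$ over $\mathbb F_p$ and a nonzero vector $b$ in its column space, find the fewest columns that span $b$. Take a variable $y_i$ over $G$ for each row and a variable $z_j$ over $A$ for each column. The constraints are
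\[
py_i=0,\qquad z_j\in A',\qquad\rho(z_j)=\sum_iM_{ij}y_i,\qquad\sum_ib_iy_i=\beta.
\]
With auxiliary variables, they use only singletons and the graphs of $\rho$ and of addition. Let $B$ be the set of the $z_j$, which we identify with the set of columns. If $X$ spans $b$, then a solution vanishing on $X$ would give $\beta=0$. Otherwise, some vector $u$ over $\mathbb F_p$ is orthogonal to the columns in $X$ and satisfies $b^\top u=1$. Setting $y_i=u_i\beta$ gives a solution that vanishes on $X$, since $\rho$ is onto and $\rho(0)=0$. Thus $X$ hits all solutions if and only if it spans $b$.

In both cases the system is satisfiable, as the choice $X=\emptyset$ shows. By \Cref{lem:transfer}(ii), we obtain a reduction to \gmi that preserves the minimum solution size. This size is unbounded, so $h(\Gamma)=\infty$. Both source problems are \NP-hard to approximate within any constant factor, the second for every fixed $p$~\cite{ABSS,DS}. For a fixed $\ell>0$, multiply all weights by $\ell+1$, so that only optimal assignments cost at most $\opt(I)+\ell$. Membership in \NP\ is \Cref{prop:np}.
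\end{proof}

\section{Near-Minimum Interdiction}

\subsection{An XP Algorithm}\label{sec:XP}

The first part of the next theorem is the argument of Baker and Pixley~\cite{BP}, applied to the single label $0$.

\begin{theorem}\label{thm:bound}
If an admissible operation of arity $m$ is absorbing, then $h(\Gamma)\le m-1$. Moreover, every inclusion-minimal set $X$ with $g(X)>k$ has at most $h(\Gamma)(\ell+1)$ elements.
\end{theorem}
\begin{proof}
Suppose that a minimal set $X$ hitting $\Opt(I)$ has distinct elements $v_1,\dots,v_m$. Choose $\sigma_i\in\Opt(I)$ vanishing on $X\setminus\{v_i\}$. The absorbing operation maps $\sigma_1,\dots,\sigma_m$ to an optimal assignment that vanishes on $X$, a contradiction.

Now let $g(X)>k$, and let $Y\subseteq X$ satisfy $g(Y)\le k$. Then $X$ hits $\Opt(I_Y)$, and so does some $Z\subseteq X$ with $|Z|\le h(\Gamma)$. Hence $g(Y\cup Z)\ge g(Y)+1$. Starting from $Y=\emptyset$, at most $\ell+1$ such steps give a subset $Y$ of $X$ with $g(Y)>k$.
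\end{proof}

\Cref{thm:hard,thm:bound}, together with enumeration of the small subsets of $B$, give the following.

\begin{corollary}\label{cor:absorb}
We have $h(\Gamma)<\infty$ if and only if some admissible operation is absorbing. In this case, \gi can be solved in time $|V|^{h(\Gamma)(\ell+1)}$ times a polynomial.
\end{corollary}

The \emph{unit price} is the unary function with value $0$ at $0$ and value $1$ elsewhere. To model bipartite vertex cover, take $D=\{-1,0,1\}$, put the unit price on each vertex, and impose $x>y$ on each edge from a left vertex $x$ to a right vertex $y$. The supports of the feasible assignments are exactly the vertex covers. The uniform distribution on $\min$ and $\max$ satisfies \eqref{eq:fpol}, so the median of three is admissible. It is also absorbing, and \Cref{thm:bound} recovers the bound $2(\ell+1)$ of~\cite{Ito}. This language is not narrow: in a $6$-cycle, interdicting two opposite vertices raises the optimum, while interdicting either one alone does not.

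\subsection{Languages with a Unit Price}

\begin{theorem}\label{thm:price}
If $\Gamma$ contains the unit price, then $h(\Gamma)\le2(|D|-1)$.
\end{theorem}
\begin{proof}
Let $X$ be a minimal set hitting $\Opt(I)$. For each $v\in X$, choose $\sigma_v\in\Opt(I)$ vanishing on $X\setminus\{v\}$. Then $\sigma_v(v)\ne0$. If $|X|>2(|D|-1)$, then three variables $v_1,v_2,v_3$ have the same label $d=\sigma_{v_i}(v_i)$.

Take $\omega$ and $m$ as in \eqref{eq:fpol}. For $f$ in the support of $\omega$ and $S\subseteq\{1,\dots,m\}$, evaluate $f$ at the tuple that is $d$ on $S$ and $0$ elsewhere, and let $\chi_f(S)\in\{0,1\}$ be the unit price of the result. By \eqref{eq:fpol}, $\mathbb E\,\chi_f(S)\le|S|/m$.

Partition $\{1,\dots,m\}$ into possibly empty sets $S_1,S_2,S_3$, and apply $f$ with $\sigma_{v_i}$ in the positions of $S_i$. The result is optimal, and it vanishes on $X\setminus\{v_1,v_2,v_3\}$. Hence $\chi_f(S_1)+\chi_f(S_2)+\chi_f(S_3)\ge1$. The expectation of this sum is at most $1$, so the sum equals $1$ for every $f$ in the support. Comparing the partitions $(S_1,S_2,S_3)$ and $(S_1\cup S_2,\emptyset,S_3)$ shows that $\chi_f$ is additive, with total mass $1$. By cyclicity, $m\chi_f(\{1\})=1$. This is impossible, as $m\ge2$.
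\end{proof}

\begin{corollary}
If $\Gamma$ remains tractable when the unit price is added, then \gi can be solved in polynomial time for each fixed $\ell$.
\end{corollary}

This applies, for example, to sums of $k$-submodular functions, and to sums of submodular functions on any finite lattice with least element $0$.

\section{Interdiction with an Arbitrary Threshold}

In this section, $k$ is unrestricted and $h(\Gamma)<\infty$. The following theorem, together with \Cref{thm:hard} and \Cref{cor:absorb}, completes the proof of \Cref{thm:main}.

\begin{theorem}\label{thm:threshold}
If $\Gamma$ is narrow, then \gi is in \P. Otherwise, it is \NP-complete.
\end{theorem}

We give the algorithm in \Cref{sec:matching}. In \Cref{sec:separable}, we show that the problem is hard unless certain expressible functions satisfy one identity. In \Cref{sec:coverage}, we derive a representation \eqref{eq:cover} from this identity. In \Cref{sec:three}, we show that the problem is hard if some $N_v$ in this representation needs three chains.

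\subsection{A Matching Algorithm}\label{sec:matching}

\begin{lemma}\label{lem:matching}
If $\Gamma$ is narrow, then \gi is in \P.
\end{lemma}
\begin{proof}
Suppose first that $g(B)=\infty$. Then $B$ hits all optimal assignments of the instance obtained by setting every weight to $0$. So some $X\subseteq B$ with $|X|\le h(\Gamma)$ has $g(X)=\infty$. The answer is yes if $t\ge h(\Gamma)$, and otherwise we try all sets of size at most $t$.

Now let $g(B)<\infty$. We may assume that $t\le|B|$, and it suffices to maximize $g(X)$ subject to $|X|=t$. In a representation \eqref{eq:cover}, call $\{v\in B\mid p\in N_v\}$ the \emph{type} of $p$. Delete the elements of empty type, merge elements of equal type by adding their weights, and order the result by reverse inclusion of types. Each $N_v$ is still a down-set and a union of two chains, and now $|P|\le|B||D|$.

This representation can be computed from values of $g$, as in~\cite{CH}. Write $B=\{v_1,v_2,\dots\}$ and $B_i=\{v_1,\dots,v_i\}$. For nonempty $S\subseteq B_i$, let $w_i(S)$ be the total weight of the elements whose type meets $B_i$ in exactly $S$. Suppose that we know $w_i$, and let $\mathcal S$ consist of $\emptyset$ and the at most $|P|$ sets on which $w_i$ is positive. For $S\in\mathcal S$, we have
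\[
g((B_i\setminus S)\cup\{v_{i+1}\})-g(B_i\setminus S)=\sum_{S'\in\mathcal S,\ S'\subseteq S}w_{i+1}(S'\cup\{v_{i+1}\}).
\]
This system is triangular. Together with $w_{i+1}(S)=w_i(S)-w_{i+1}(S\cup\{v_{i+1}\})$ for $S\ne\emptyset$, it determines $w_{i+1}$.

We now construct a graph. It has vertices $v',v''$ for each $v\in B$, vertices $p^-,p^+$ for each $p\in P$, and $2t$ \emph{terminals}. Its edges are as follows.
\begin{itemize}
\item Edges of weight $0$ join $v'$ to $v''$, join $p^-$ to $p^+$, and join every terminal to every $v'$, $v''$, and $p^+$.
\item Edges of weight $w(p)$ join $p^-$ to $v'$ and $v''$ whenever $p\in N_v$, and join $p^-$ to $q^+$ whenever $q>p$.
\end{itemize}
Consider a perfect matching, and let $X$ be the set of all $v$ for which $v'v''$ is not used. From each of $v'$ and $v''$ with $v\in X$, the matching leads through a possibly empty descending chain $p_1>p_2>\cdots$ to a terminal; it enters each $p_i$ at $p_i^-$ and leaves at $p_i^+$. These chains are disjoint. Tracing backwards shows that they account for every terminal and for every $p$ whose edge $p^-p^+$ is not used. Hence $|X|=t$. Since each $N_v$ is a down-set, the matching has weight at most $w(\bigcup_{v\in X}N_v)$.

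Conversely, let $|X|=t$. Cover each $N_v$ with $v\in X$ by two chains, and delete repeated elements. The resulting $2t$ disjoint chains give a perfect matching of weight $w(\bigcup_{v\in X}N_v)$. A maximum-weight perfect matching therefore solves the problem.
\end{proof}

\subsection{NP-Hardness of Non-Separable Languages}\label{sec:separable}

Let $H(x,y)$ be a cost function whose arguments are split into two blocks. We call $H$ \emph{anchored} if $\dom H\ne\emptyset$ and $(x,y)\in\dom H$ implies $(x,0),(0,y)\in\dom H$. We call $\Gamma$ \emph{separable} if every anchored expressible function $H$ on $D\times D$ satisfies
\begin{equation}\label{eq:sep}
\min_{x,y}H(x,y)+H(0,0)=\min_xH(x,0)+\min_yH(0,y).
\end{equation}

\begin{lemma}\label{lem:nonsep}
If $\Gamma$ is not separable, then \gi is \NP-hard.
\end{lemma}
\begin{proof}
An \emph{edge gadget} is a binary expressible function $\Phi$ together with labels $d,e$ such that $\Phi$ is finite on $\{0,d\}\times\{0,e\}$, the pair $(d,e)$ minimizes $\Phi$, the label $d$ minimizes $\Phi(\cdot,0)$, the label $e$ minimizes $\Phi(0,\cdot)$, and
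\[
\delta=\Phi(d,e)+\Phi(0,0)-\Phi(d,0)-\Phi(0,e)\ne0.
\]
The lemma follows from two claims.

\begin{claim}\label{clm:gadgethard}
If there is an edge gadget, then \gi is \NP-hard.
\end{claim}
\begin{proof}[Proof of \Cref{clm:gadgethard}]
The function $u(x)=\min_y\Phi(x,y)+\Phi(x,0)$ is minimized at $d$. The difference $u(0)-u(d)$ is the sum of $\Phi(0,e)-\Phi(d,e)$ and $\Phi(0,0)-\Phi(d,0)$. These numbers are non-negative and differ by $\delta$, so $u(0)>u(d)$. Define $u'(y)$ symmetrically.

Given a bipartite graph, let its vertices be the variables, and put all of them in $B$. Put $\Phi$ on every edge, a multiple of $u$ on every left vertex, and a multiple of $u'$ on every right vertex. For a set $X$, assign $0$ to $X$, $d$ to the other left vertices, and $e$ to the other right vertices. Among the assignments vanishing on $X$, this one minimizes every constraint. Hence
\[
g(X)-g(\emptyset)=\sum_{v\in X}c_v+\delta\,|E[X]|,
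\]
where $E[X]$ is the set of edges inside $X$. The edges contribute $O(\deg v)$ to $c_v$. By choosing the unary weights, we can raise each $c_v$ to any larger integer. These weights have fixed denominators, which we clear by scaling the whole instance.

Let $c$ be a sufficiently large integer, linear in the size of the graph. If $\delta>0$, take $c_v=c$ for all $v$. Maximizing $g$ then means finding $t$ vertices that span the most edges, which contains the \NP-hard problem \textsc{Balanced Complete Bipartite Subgraph}~\cite{GJ}. If $\delta<0$, take $c_v=c+|\delta|\deg v$. Maximizing $g$ then means finding $t$ vertices that meet the most edges, which is \NP-hard in bipartite graphs~\cite{AS,JV}.
\end{proof}

\begin{claim}\label{clm:nogadget}
If there is no edge gadget, then $\Gamma$ is separable.
\end{claim}
\begin{proof}[Proof of \Cref{clm:nogadget}]
Let $Z$ be the domain of a unary expressible function. Consider the sets $\argmin u$ for unary expressible $u$ with $\dom u=Z$, and call the inclusion-minimal ones the \emph{atoms} of $Z$. For each atom $K$, fix such a function $u_K$ with $\argmin u_K=K$. Every expressible $u$ with domain $Z$ is constant on $K$, since $\argmin(Mu_K+u)\subseteq K$ for large $M$.

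Let $\Phi$ be binary, expressible, and anchored. Let $K$ and $L$ be atoms of the two projections of $\dom\Phi$. Then $\Phi(\cdot,0)$ has a constant value $\Phi(K,0)$ on $K$, and $\Phi(0,\cdot)$ has a constant value $\Phi(0,L)$ on $L$. If $\dom\Phi$ meets $K\times L$, then
\begin{equation}\label{eq:atoms}
\min_{K\times L}\Phi+\Phi(0,0)=\Phi(K,0)+\Phi(0,L).
\end{equation}
Indeed, let $(d,e)$ minimize $\Phi$ on $K\times L$. If \eqref{eq:atoms} failed, then $\Phi(x,y)+Mu_K(x)+Mu_L(y)$ would be an edge gadget with labels $d,e$ for large $M$.

Now let $H$ be binary, expressible, and anchored. Let $K$ and $L$ be atoms of the projections $Z$ and $W$ of $\dom H$. We show that $\dom H$ meets $K\times L$. Define
\[
\Phi(x,x')=\min\{u_L(y)\mid(x,y),(x',y)\in\dom H\}.
\]
Its domain is $Z\times Z$, as the choice $y=0$ shows. We have $\Phi(x,x')\ge\Phi(x,x)=\Phi(x,0)$, and so $\min_{K\times K}\Phi=\Phi(K,0)=\Phi(0,K)$. By \eqref{eq:atoms}, $\Phi(K,0)=\Phi(0,0)=\min u_L$. This says that $\dom H$ meets $K\times L$.

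Thus \eqref{eq:atoms} holds for $H$ and all pairs $K,L$. Minimize both sides over these pairs. The right side becomes the right side of \eqref{eq:sep}. For the left side, it suffices to find a minimizer of $H$ in some $K\times L$. Choose $K$ inside the set of minimizers of $x\mapsto\min_yH(x,y)$. Then choose $L$ inside the set of minimizers of $y\mapsto\min_x(H(x,y)+u_K(x))$. The latter function has minimum $\min H+\min u_K$, so $K\times L$ contains a minimizer of $H$.
\end{proof}

Together, the two claims prove the lemma.
\end{proof}

\subsection{Coverage Formulation}\label{sec:coverage}

From now on, $\Gamma$ is separable.

\begin{lemma}\label{lem:blocks}
Identity \eqref{eq:sep} holds for every anchored expressible function, with blocks of any lengths.
\end{lemma}
\begin{proof}
Let $m_{i,j}$ be the minimum of $H$ subject to $x_1=\dots=x_i=0$ and $y_1=\dots=y_j=0$. Fix the coordinates before $x_i$ and $y_j$ to $0$, and minimize over those after them. This gives an anchored expressible function of $(x_i,y_j)$. By separability, $m_{i-1,j-1}+m_{i,j}=m_{i-1,j}+m_{i,j-1}$. Summing over all $i,j\ge1$ gives \eqref{eq:sep}.
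\end{proof}

\begin{lemma}\label{lem:neighbor}
Let $F$ be expressible with $0\in\dom F$. Let $T$ be an expressible, reflexive, symmetric relation on $\dom F$, viewed as a graph. Then the minimum of $F$ over the component of $0$ is attained at a neighbor of $0$, possibly $0$ itself.
\end{lemma}
\begin{proof}
Let $m_i$ be the minimum of $F$ over the tuples at distance at most $i$ from $0$. For $x,x'$ at distance at most $2$ from $0$, put
\[
H(x,x')=\min\{F(y)\mid(x,y),(x',y)\in T\},
\]
and let $H$ be infinite elsewhere. This function is expressible and anchored. Its minimum is $m_3$, and each of the other three terms of \eqref{eq:sep} equals $m_1$. By \Cref{lem:blocks}, $m_3=m_1$. Applying this to the powers of $T$ gives $m_1=m_3=m_9=\cdots$.
\end{proof}

Fix $I$ and $B$ with $g(B)<\infty$. For $y\in D^B$, let $F(y)$ be the minimum cost of an assignment extending $y$, and put $\Omega=\dom F$. Then $0\in\Omega$. For $v\in B$, let $\theta_v$ be the equivalence relation on $\Omega$ of agreeing at $v$. Let $\mathcal L$ be the lattice of equivalence relations generated by $\Omega\times\Omega$ and the $\theta_v$. Its meet $\wedge$ is intersection, and its join $\vee$ is obtained by repeated composition. So every member of $\mathcal L$ is expressible. Define
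\[
\gamma(\theta)=\min\{F(y)\mid y\mathrel\theta0\}\qquad(\theta\in\mathcal L).
\]
Then $g(X)=\gamma(\bigwedge_{v\in X}\theta_v)$.

\begin{lemma}\label{lem:coverage}
There are a finite poset $P$, positive weights $w$ on $P$, and a map $N$ from $\mathcal L$ onto the down-sets of $P$ such that
\[
N(\theta\wedge\eta)=N(\theta)\cup N(\eta),\quad
N(\theta\vee\eta)=N(\theta)\cap N(\eta),\quad
\gamma(\theta)=g(\emptyset)+w(N(\theta)).
\]
The sets $N_v=N(\theta_v)$ satisfy \eqref{eq:cover} and $|N_v|<|D|$.
\end{lemma}
\begin{proof}
We first establish two identities for $\theta,\eta,\zeta\in\mathcal L$.

\begin{claim}\label{clm:val}
$\gamma(\theta\vee\eta)+\gamma(\theta\wedge\eta)=\gamma(\theta)+\gamma(\eta)$.
\end{claim}
\begin{proof}[Proof of \Cref{clm:val}]
For $x\mathrel\eta0$ and $x'\mathrel\theta0$, put $H(x,x')=\min\{F(y)\mid y\mathrel\theta x,\ y\mathrel\eta x'\}$, and let $H$ be infinite elsewhere. The choices $y=x$ and $y=x'$ show that $H$ is anchored and that
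\[
\min_xH(x,0)=\gamma(\eta),\qquad\min_{x'}H(0,x')=\gamma(\theta).
\]
Also, $H(0,0)=\gamma(\theta\wedge\eta)$. The minimum of $H$ is the minimum of $F$ over the neighbors of $0$ in $T=(\theta\circ\eta)\cap(\eta\circ\theta)$. This relation is reflexive and symmetric, and $\theta\cup\eta\subseteq T\subseteq\theta\vee\eta$. Hence $\min H=\gamma(\theta\vee\eta)$ by \Cref{lem:neighbor}. Now apply \Cref{lem:blocks}.
\end{proof}

\begin{claim}\label{clm:dist}
$\gamma(\theta\wedge(\eta\vee\zeta))=\gamma((\theta\wedge\eta)\vee(\theta\wedge\zeta))$.
\end{claim}
\begin{proof}[Proof of \Cref{clm:dist}]
The relation on the right is contained in the one on the left, which gives ``$\le$''. For the converse we adapt J\'onsson's argument for congruence distributivity. Let $y$ attain the minimum on the left, and take a walk $0=y_0,\dots,y_q=y$ with steps in $\eta\cup\zeta$. By \Cref{cor:absorb}, there is an admissible absorbing operation $f$. Since $y\mathrel\theta0$, each tuple
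\[
f(y,\dots,y,y_i,0,\dots,0)
\]
is $\theta$-related to $f(0,\dots,0,y_i,0,\dots,0)=0$. Let $i$ run from $0$ to $q$ in each argument position in turn. We obtain a walk from $0$ to $f(y,\dots,y)$ whose steps lie in $\theta\wedge\eta$ or $\theta\wedge\zeta$. Since $f$ preserves the minimizers of expressible functions, $F(f(y,\dots,y))=F(y)$. This gives ``$\ge$''.
\end{proof}

Order $\mathcal L$ by reverse inclusion. By \Cref{clm:val}, $\gamma$ is a monotone valuation. For such a valuation, identifying $\theta$ and $\eta$ whenever $\gamma(\theta\wedge\eta)=\gamma(\theta\vee\eta)$ gives a quotient lattice on which $\gamma$ is a strictly monotone valuation~\cite[Chapter~X]{Birkhoff}. By \Cref{clm:dist}, the quotient is distributive. By Birkhoff's representation theorem, it is the lattice of down-sets of a finite poset $P$. A strictly monotone valuation on this lattice is a constant plus a sum of positive element weights. This gives $N$, $w$, and \eqref{eq:cover}.

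For the size bound, take down-sets $\emptyset=Q_0\subsetneq\dots\subsetneq Q_s=N_v$ with $s=|N_v|$, and choose $\eta_i$ with $N(\eta_i)=Q_i$. The relations $\theta_v\vee\eta_i\vee\dots\vee\eta_s$, for $0\le i\le s$, form a chain above $\theta_v$. They are distinct, because $N$ maps them to the $Q_i$. Since $\theta_v$ has at most $|D|$ classes, $s+1\le|D|$.
\end{proof}

\subsection{NP-Hardness from Three Chains}\label{sec:three}

\begin{lemma}\label{lem:three}
If $\Gamma$ is separable but not narrow, then \gi is \NP-hard.
\end{lemma}
\begin{proof}
Fix $I$ and $B$ witnessing that $\Gamma$ is not narrow, and apply \Cref{lem:coverage}. Some $N_v$ is not a union of two chains. By Dilworth's theorem, it contains pairwise incomparable elements $p_1,p_2,p_3$. Choose $\eta_i\in\mathcal L$ such that $N(\eta_i)$ is the down-set generated by $p_i$. Replacing $\eta_i$ by $\eta_i\vee\theta_v$, we may assume that $\eta_i\supseteq\theta_v$. Put
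\[
\mu=(\eta_1\wedge\eta_2)\vee(\eta_1\wedge\eta_3)\vee(\eta_2\wedge\eta_3).
\]
No $p_i$ lies in $N(\mu)$, so $\delta_i=\gamma(\mu\wedge\eta_i)-\gamma(\mu)$ is positive. Let $\Omega'$ be the $\mu$-class of $0$, and let $F'$ equal $F$ on $\Omega'$ and $\infty$ elsewhere.

\begin{claim}\label{clm:cube}
There is a minimizer $y^*$ of $F'$ with the following property. For each $S\subseteq\{1,2,3\}$, some $x_S\in\Omega$ satisfies $x_S\mathrel{\eta_i}0$ for $i\in S$ and $x_S\mathrel{\eta_i}y^*$ for $i\notin S$.
\end{claim}
\begin{proof}[Proof of \Cref{clm:cube}]
For $y,y'\in\Omega'$, let $(y,y')\in T$ if, for each $S$, some $x\in\Omega$ satisfies $x\mathrel{\eta_i}y$ for $i\in S$ and $x\mathrel{\eta_i}y'$ for $i\notin S$. This relation is expressible, reflexive, and symmetric. If $y$ and $y'$ are related by two of the $\eta_i$, then $(y,y')\in T$, since we can always take $x\in\{y,y'\}$. Hence $T$ is connected. Now apply \Cref{lem:neighbor} to $F'$.
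\end{proof}

We may take $x_{\{1,2,3\}}=0$. We reduce from \textsc{3-Dimensional Matching}~\cite{GJ}. Its input consists of disjoint sets $U_1,U_2,U_3$ of size $q$ and a family of triples in $U_1\times U_2\times U_3$. It asks whether $q$ of the triples cover all elements.

For each element $u$, take a tuple of variables $y_u$ with cost $F'(y_u)$. For each triple $\tau=(u_1,u_2,u_3)$, take a tuple of variables $x_\tau$ with the constraints $x_\tau\mathrel{\eta_i}y_{u_i}$ for $i=1,2,3$. The variables that may be interdicted are the $v$-coordinates of the $x_\tau$, and we identify them with the triples. We show that interdicting a set $X$ of triples leaves the optimal value
\begin{equation}\label{eq:3dm}
3q\,\gamma(\mu)+\sum_{i=1}^3\delta_i\,\bigl|\{u\in U_i\mid u\text{ is covered by }X\}\bigr|.
\end{equation}

If $\tau\in X$ covers $u\in U_i$, then $y_u\mathrel{\eta_i}x_\tau\mathrel{\theta_v}0$ in every feasible assignment. So $y_u$ costs at least $\gamma(\mu\wedge\eta_i)$. Every other $y_u$ costs at least $\gamma(\mu)$. Thus \eqref{eq:3dm} is a lower bound.

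To attain it, give each covered $u\in U_i$ a tuple attaining $\gamma(\mu\wedge\eta_i)$, and give each uncovered element the tuple $y^*$. Give each triple the tuple $x_S$, where $S$ is the set of its covered positions. By \Cref{clm:cube}, all constraints hold, and the triples in $X$ receive $0$.

Finally, set $t=q$ and $k=3q\,\gamma(\mu)+q(\delta_1+\delta_2+\delta_3)-1$. The value \eqref{eq:3dm} exceeds $k$ exactly when $X$ covers all elements.
\end{proof}

\Cref{thm:threshold} follows from \Cref{prop:np} and \Cref{lem:matching,lem:nonsep,lem:three}.

\end{document}
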